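\documentclass[journal]{IEEEtran}

\usepackage{cite,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}

\begin{document}

\title{A Short Proof of the GM-MDS Theorem by Counting Roots in a Vanishing Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nonsingularity criterion of Yildiz and Hassibi for generalized Sylvester matrices, which contains the GM-MDS theorem and yields optimum linear codes with support constraints over small fields. We give a short proof of the full criterion over every field. The proof is a single inequality, which extends the bound on the number of roots of a polynomial to a vanishing sum of several polynomials and assumes nothing about the zero pattern.
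\end{abstract}

\section{Introduction}
In multiple access networks \cite{halbawi} and in weakly secure data exchange \cite{yan}, a code symbol may depend on only some of the message symbols, so the generator matrix must have zeros in prescribed positions. These zeros limit the minimum distance (see (\ref{eq:singleton}) below).

Dau \textit{et al.} \cite{dau} conjectured that any zero pattern allowing an $[n,k]$ MDS code also allows a Reed-Solomon code over every field of size at least $n+k-1$. This statement is now the GM-MDS theorem. It is also a key step in the list decoding bounds for generic Reed-Solomon codes \cite{bgm}.

After partial results in \cite{halbawi,heidarzadeh,further}, two independent proofs appeared in 2018. Yildiz and Hassibi \cite{yh} proved a more general determinant criterion (Theorem~\ref{thm:main} below) by an induction on three parameters with three cases. Lovett \cite{lovett} analyzed a counterexample that is minimal in four parameters, through five lemmas. Related inductions were later given for Gabidulin codes by Yildiz and Hassibi \cite{gabidulin} and for general polynomial codes by Brakensiek \textit{et al.} \cite{bdg}. The recent surveys \cite{bg,kr} cite the two original proofs, and we are not aware of a simpler one in the literature.

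In this paper we derive the whole criterion of \cite{yh} from the following fact (Lemma~\ref{lem}). Let $\beta_1,\dots,\beta_n$ be indeterminates, and let $f_1,\dots,f_m$ be nonzero polynomials in $x$, where $f_i$ has degree less than $d_i$ and vanishes at $\beta_j$ for $j\in S_i$. If $f_1+\dots+f_m=0$ and no proper subsum vanishes, then
\begin{equation}\label{eq:intro}
\sum_i|S_i|-\Bigl|\bigcap_iS_i\Bigr|<\sum_id_i-\max_id_i .
\end{equation}
For $m=2$, this is the usual bound on the number of roots of a polynomial.

The proof uses two operations that are already in \cite{yh,lovett}: merging a group of terms and eliminating a variable. Our choice of the variable follows Case~3 of \cite{yh}, and the hypothesis on subsums is familiar from $abc$-type inequalities such as \cite{bm}. What is new is the statement on which we induct. The earlier proofs carry a system of inequalities, one for each set of rows, as a hypothesis. They must split into cases according to which inequalities are tight, and verify the system again after every reduction. Inequality (\ref{eq:intro}) has no such hypothesis, so both operations can be applied without these checks: eliminating a variable loses at most one, and merging gains it back. The induction on the dimension $k$, the removal of rows, and the factorization of the problem along a tight set are no longer needed.

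Section~\ref{sec:rs} recalls Reed-Solomon codes. Section~\ref{sec:support} states the coding results of \cite{yh} and reduces them to the determinant criterion, which is stated in Section~\ref{sec:main} and proved in Appendix~\ref{app:proof}. Appendix~\ref{app:poly}, which is not needed for the rest, shows that the same proof covers Gabidulin codes and other polynomial codes.

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, with $[0]=\emptyset$, and the symbol $\subset$ allows equality. Given sets $S_i$, integers $r_i$, and a nonempty index set $\Omega$, we put
\begin{equation*}
S_\Omega=\bigcap_{i\in\Omega}S_i,\qquad r(\Omega)=\sum_{i\in\Omega}r_i .
\end{equation*}
The symbol $\deg$ means the degree in $x$, with $\deg0=-\infty$. An $[n,k,d]_q$ code, or $[n,k]_q$ code, is a $k$-dimensional subspace of $\F_q^n$ with minimum distance $d$.

\section{Reed-Solomon Codes and Their Subcodes}\label{sec:rs}
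Fix $\ell\le n$ and distinct $a_1,\dots,a_n\in\F_q$. The corresponding $[n,\ell]_q$ Reed-Solomon code consists of the vectors $(p(a_1),\dots,p(a_n))$ with $p\in\F_q[x]$ and $\deg p<\ell$. Its minimum distance is $n-\ell+1$.

If $p_1,\dots,p_k$ are linearly independent polynomials of degree less than $\ell$, then the matrix $\mathbf G_{ij}=p_i(a_j)$ generates a $k$-dimensional subcode, which is the whole code when $k=\ell$. Prescribing zeros of $\mathbf G$ thus amounts to prescribing roots of the $p_i$ while keeping them independent.

\section{Generator Matrices with Prescribed Zeros}\label{sec:support}
Let $S_1,\dots,S_k\subset[n]$. We say that a $k\times n$ matrix $\mathbf G$ \emph{fits} these sets if $\mathbf G_{ij}=0$ whenever $j\in S_i$. Suppose that such a matrix generates an $[n,k,d]_q$ code. Its rows indexed by $\Omega$ span a subcode of dimension $|\Omega|$ supported on at most $n-|S_\Omega|$ coordinates. The Singleton bound for these subcodes gives
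\begin{equation}\label{eq:singleton}
d\le n-\ell+1,\qquad
\ell\triangleq\max_{\emptyset\ne\Omega\subset[k]}\bigl(|S_\Omega|+|\Omega|\bigr).
\end{equation}
In particular, no such code exists unless $\ell\le n$.

\begin{theorem}[\cite{yh,lovett}]\label{thm:subcode}
If $\ell\le n$ and $q\ge n+\ell-1$ is a prime power, then some $[n,\ell]_q$ Reed-Solomon code has an $[n,k,n-\ell+1]_q$ subcode with a generator matrix that fits $S_1,\dots,S_k$.
\hfill$\diamond$
\end{theorem}
\begin{proof}
Taking $\Omega=[k]$ shows that $\ell\ge k$. Append $\ell-k$ empty sets to the list. The resulting $\ell$ sets satisfy the condition of Theorem~\ref{thm:gmmds} below in dimension $\ell$. Keep the first $k$ rows of the matrix given by that theorem. They generate a subcode of distance at least $n-\ell+1$, and equality follows from (\ref{eq:singleton}).
\end{proof}

\subsection{The MDS case}
The GM-MDS theorem is the case $\ell=k$. Its reduction to a determinant is due to Dau \textit{et al.} \cite{dau}. We include the argument, with the padding described in \cite{lovett}.

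\begin{theorem}[\cite{yh,lovett}]\label{thm:gmmds}
Let $k\le n$, and let $q\ge n+k-1$ be a prime power. Some $[n,k]_q$ Reed-Solomon code has a generator matrix that fits $S_1,\dots,S_k$ if and only if
\begin{equation}\label{eq:mds}
|S_\Omega|+|\Omega|\le k\quad\text{for all nonempty }\Omega\subset[k].
\end{equation}
\hfill$\diamond$
\end{theorem}
\begin{proof}
Necessity follows from (\ref{eq:singleton}). For sufficiency, enlarge each $S_i$ to size $k-1$ with new indices $n+1,\dots,N$, each used only once. This preserves (\ref{eq:mds}). By Corollary~\ref{cor} below, the coefficient matrix of the polynomials $p_i=\prod_{j\in S_i}(x+\alpha_j)$ has a nonzero determinant $D\in\F_q[\alpha_1,\dots,\alpha_N]$.

Each row has degree at most one in each $\alpha_j$, and by (\ref{eq:mds}) no $j$ lies in all $k$ sets. Hence
\begin{equation*}
D\cdot\prod_{1\le j<j'\le n}(\alpha_j-\alpha_{j'})
\end{equation*}
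has degree at most $(k-1)+(n-1)<q$ in each variable, so it is nonzero at some point of $\F_q^N$. At this point the $p_i$ are independent and $-\alpha_1,\dots,-\alpha_n$ are distinct. Take $\mathbf G_{ij}=p_i(-\alpha_j)$ for $j\in[n]$.
\end{proof}

\section{Main Theorem}\label{sec:main}
Let $\F$ be any field, $n\ge0$, and $\K=\F(\alpha_1,\dots,\alpha_n)$, where the $\alpha_j$ are indeterminates. Let $k\ge m\ge1$, and for $i\in[m]$ let $S_i\subset[n]$ and $r_i\in\mathbb Z^+$ satisfy
\begin{equation*}
|S_i|+r_i\le k,\qquad r_1+\dots+r_m=k .
\end{equation*}
The generalized Sylvester matrix $\mathbf M\in\K^{k\times k}$ of \cite{yh} consists of $m$ blocks of rows. Block $i$ is the $r_i\times k$ Toeplitz matrix whose $(a,b)$ entry is the elementary symmetric polynomial of degree $b-a$ in $\{\alpha_j:j\in S_i\}$, taken to be zero if $b<a$ or $b-a>|S_i|$. Thus its rows are the coefficient vectors, in ascending order, of
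\begin{equation}\label{eq:rows}
x^{a-1}\prod_{j\in S_i}(1+\alpha_jx),\qquad a\in[r_i].
\end{equation}

The elements $\beta_j=-1/\alpha_j$ are again independent indeterminates that generate $\K$. Put $R_n=\F[\beta_1,\dots,\beta_n]$. For $S\subset[n]$ and $r\in\mathbb Z^+$, we say that $f\in\K[x]$ has \emph{type} $(S,r)$ if
\begin{equation*}
\deg f<|S|+r\quad\text{and}\quad f(\beta_j)=0\ \text{ for all }j\in S .
\end{equation*}
The polynomials of type $(S,r)$ form a space of dimension $r$ over $\K$, and (\ref{eq:rows}) is a basis for type $(S_i,r_i)$. Finally, define
\begin{equation*}
\rho(\Omega)=\max_{i\in\Omega}\bigl(|S_i|+r_i\bigr)-|S_\Omega| .
\end{equation*}
We need two properties of types.

\begin{proposition}\label{prop}\leavevmode
\begin{enumerate}[(a)]
\item If $f_i$ has type $(S_i,r_i)$ for $i\in\Omega$, then $\sum_{i\in\Omega}f_i$ has type $(S_\Omega,\rho(\Omega))$.
\item Let $n\ge1$. If $f\in R_n[x]$ has type $(S,r)$ and degree at most $t$ in $\beta_n$, then the coefficient $g\in R_{n-1}[x]$ of $\beta_n^t$ in $f$ has type $(S-\{n\},r)$.
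\hfill$\diamond$
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is immediate from the definitions. In (b), let $d=|S|+r$, so that $\deg g<d$. For $j\in S-\{n\}$, the value $g(\beta_j)$ is the coefficient of $\beta_n^t$ in $f(\beta_j)=0$. If $n\in S$, the coefficient of $x^{d-1}$ in $g$ is the coefficient of $\beta_n^{t+d-1}$ in $f(\beta_n)=0$, so $\deg g<d-1$.
\end{proof}

The main theorem is stated in \cite{yh} for $\F=\mathbb Q$. We prove it for every $\F$.

\begin{theorem}[{\cite[Theorem 3]{yh}}]\label{thm:main}
We have $\det\mathbf M\ne0$ if and only if every nonempty $\Omega\subset[m]$ satisfies $r(\Omega)\le\rho(\Omega)$, that is,
\begin{equation*}
\Bigl|\bigcap_{i\in\Omega}S_i\Bigr|+\sum_{i\in\Omega}r_i\le\max_{i\in\Omega}\bigl(|S_i|+r_i\bigr).
\end{equation*}
\hfill$\diamond$
\end{theorem}
\begin{proof}
See Appendix~\ref{app:proof}.
\end{proof}

When $m=k$, $r_i=1$, and $|S_i|=k-1$, we have $\rho(\Omega)=k-|S_\Omega|$, and row $i$ of $\mathbf M$ lists the coefficients of $\prod_{j\in S_i}(x+\alpha_j)$ in descending order. This gives the statement used in Section~\ref{sec:support}.

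\begin{corollary}\label{cor}
Let $S_1,\dots,S_k\subset[n]$ have size $k-1$. The $k$ polynomials $\prod_{j\in S_i}(x+\alpha_j)$ are linearly independent over $\K$ if and only if (\ref{eq:mds}) holds.
\hfill$\diamond$
\end{corollary}

\appendices
\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}
A \emph{minimal relation} is a nonempty family of nonzero polynomials whose sum is zero, and in which no nonempty proper subfamily has sum zero. It has at least two members. Any polynomials that sum to zero and are not all zero contain a minimal relation: among the nonzero ones, take a smallest nonempty subfamily with sum zero.

The following lemma is (\ref{eq:intro}) with $d_i=|S_i|+r_i$. The types in it are arbitrary, and $k$ plays no role.

\begin{lemma}\label{lem}
If $f_1,\dots,f_m\in R_n[x]$ is a minimal relation and $f_i$ has type $(S_i,r_i)$, then $r([m])>\rho([m])$.
\hfill$\diamond$
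\end{lemma}
\begin{proof}
We use induction on $m+n$. Lowering some $r_i$ by one lowers $r([m])$ by one and $\rho([m])$ by at most one, so we may assume that $|S_i|+r_i=\deg f_i+1$ for all $i$. (The $r_i$ stay positive, since $f_i\ne0$ has $|S_i|$ distinct roots.) The terms of top degree cancel in the sum, so the largest degree occurs at least twice, say for $f_1$ and $f_2$.

We first find $\Omega\subset[m]$ with $|\Omega|\ge2$ such that
\begin{equation}\label{eq:omega}
r(\Omega)\ge\rho(\Omega),\quad\text{strictly if }1\in\Omega .
\end{equation}
If $S_1=S_2=[n]$, as happens when $n=0$, take $\Omega=\{1,2\}$, for which $\rho(\Omega)=r_1<r_1+r_2$. Otherwise we may renumber so that $n\notin S_1$. Let $\beta_n^t$ be the highest power of $\beta_n$ occurring in any of the $f_i$, and let $g_i$ be its coefficient in $f_i$. The $g_i$ sum to zero and are not all zero, so they contain a minimal relation $(g_i)_{i\in\Omega}$. By Proposition~\ref{prop}(b) and induction,
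\begin{equation*}
r(\Omega)>\max_{i\in\Omega}\bigl(|S_i-\{n\}|+r_i\bigr)-|S_\Omega-\{n\}| .
\end{equation*}
Deleting $n$ lowers the maximum by at most one, so the right side is at least $\rho(\Omega)-1$. If $1\in\Omega$, the maximum is still $|S_1|+r_1$, so the right side is at least $\rho(\Omega)$. This proves (\ref{eq:omega}).

If $\Omega=[m]$, we are done. Otherwise, replace the $f_i$ with $i\in\Omega$ by their sum, which has type $(S_\Omega,\rho(\Omega))$ by Proposition~\ref{prop}(a). The result is a minimal relation with fewer members, since its proper subsums are proper subsums of the original. The intersection of all the sets and the maximum of all the $|S_i|+r_i$ are unchanged. By induction and (\ref{eq:omega}),
\begin{equation*}
\rho([m])<\rho(\Omega)+r([m]-\Omega)\le r([m]).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify the rows of $\mathbf M$ with the polynomials (\ref{eq:rows}). The $r(\Omega)$ rows in the blocks indexed by $\Omega$ all have type $(S_\Omega,\rho(\Omega))$, so they lie in a space of dimension $\rho(\Omega)$. Hence $\det\mathbf M\ne0$ implies $r(\Omega)\le\rho(\Omega)$.

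Conversely, let $\det\mathbf M=0$. Grouping a linear dependence of the rows by blocks gives $f_1+\dots+f_m=0$, where $f_i$ has type $(S_i,r_i)$. The rows within a block are independent, so the $f_i$ are not all zero. After clearing denominators they lie in $R_n[x]$, and they contain a minimal relation $(f_i)_{i\in\Omega}$. Lemma~\ref{lem} gives $r(\Omega)>\rho(\Omega)$.
\end{proof}

\section{Other Polynomial Codes}\label{app:poly}
Lemma~\ref{lem} uses very little about the monomials $x^s$. As a result, it also proves the following form of the generalized GM-MDS theorem of Brakensiek \textit{et al.} \cite{bdg}. The choice $u_s=x^{q^s}$ over $\F_q$ gives the nonvanishing statement for Gabidulin codes in \cite[Claim~1]{gabidulin}.

\begin{theorem}
Let $u_0,\dots,u_{k-1}\in\F[x]$ be linearly independent, and let $S_1,\dots,S_k\subset[n]$ have size $k-1$ and satisfy (\ref{eq:mds}). For each $i$, let $f_i$ be a nonzero $\K$-linear combination of the $u_s$ that vanishes at $\beta_j$ for all $j\in S_i$. Then $f_1,\dots,f_k$ are linearly independent over $\K$.
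\hfill$\diamond$
\end{theorem}
\begin{proof}
After a change of basis, $\deg u_0<\dots<\deg u_{k-1}$. For $f=\sum_sc_su_s$, let $\delta(f)$ be the largest $s$ with $c_s\ne0$, and put $\delta(0)=-\infty$. Work within the span of the $u_s$, and use $\delta$ in place of $\deg$ in the definition of type. Proposition~\ref{prop}(a) and the cancellation of top terms hold as before.

Let $f\in R_n[x]$ have $\delta(f)=s\ge0$, degree at most $t$ in $\beta_n$, and $f(\beta_n)=0$. Let $g$ be the coefficient of $\beta_n^t$ in $f$. The coefficient of $\beta_n^{t+\deg u_s}$ in $f(\beta_n)$ is a nonzero scalar times the coefficient of $u_s$ in $g$. Hence $\delta(g)<\delta(f)$, and Proposition~\ref{prop}(b) follows as before. Applying this to each $\beta_j$ with $j\in S$ in turn, with $t$ the exact degree so that $g\ne0$, shows that a nonzero $f$ vanishing at these points has $\delta(f)\ge|S|$.

These are the only facts about $\deg$ used in the proof of Lemma~\ref{lem}, so the lemma holds for $\delta$. After clearing denominators, a dependence among the $f_i$ would contain a minimal relation with types $(S_i,1)$, $i\in\Omega$. Then $|\Omega|>k-|S_\Omega|$, contrary to (\ref{eq:mds}).
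\end{proof}

\end{document}
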